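\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\sch}{\mathrm{m}}
\newcommand{\br}{\mathrm{b}}
\newcommand{\pr}{\mathrm{pr}}
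\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pind}{i}

\begin{document}

\title[Schur indices of general linear groups]{Schur indices of general linear groups\\ over compact discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ohmori, Gow and Zelevinsky, every irreducible representation of $\GL_n(\F_q)$ can be written over the field generated by its character values. We determine what becomes of this theorem when $\F_q$ is replaced by a compact discrete valuation ring $\oo$ of residue characteristic $p$. For odd $p$ it remains true when $n\le 3$ and fails for every $n\ge 4$, where $\GL_n(\oo)$ has symplectic irreducible representations. For large $n$ the Schur indices that occur are exactly the divisors of $p-1$ if $p$ is odd, and exactly $1$ and $2$ if $p=2$. All of them occur modulo the square of the maximal ideal. The upper bound holds for the unit group of any finite ring of $p$-power order. The proofs use the two-idempotent induction of Crisp, Meir and Onn and their method for extending Heisenberg representations.
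\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
An irreducible character $\chi$ of a finite group need not be afforded by matrices over its field of values $\Q(\chi)$. The least positive multiple of $\chi$ that is so afforded is $\sch(\chi)\chi$, where $\sch(\chi)$ is the \emph{Schur index}. The archimedean part of this invariant is the familiar dichotomy for self-dual irreducible representations: they are either \emph{orthogonal}, and can be written over $\R$, or \emph{symplectic}, and cannot.

For $\GL_n(\F_q)$ all Schur indices are equal to $1$. Ohmori \cite{Ohmori} proved this for odd $q$, and Gow \cite{Gow} and Zelevinsky \cite[\S12]{Zel} proved it in general. Zelevinsky obtains it as an application of his Hopf algebra approach, by showing that each irreducible representation occurs exactly once in some degenerate Gelfand--Graev module. For $\GL_n$ over a non-archimedean local field, Prasad \cite{Prasad} showed that the generic self-dual representations are orthogonal. Between these two groups lies $\GL_n(\oo)$, with $\oo$ a compact discrete valuation ring, and one is led to ask whether its Schur indices are trivial too, and if not, what they are. There is no classification of the irreducible representations from which to read off the answer. Indeed, a classification would include that of pairs of matrices up to conjugacy \cite{Nagornyi}.

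Crisp, Meir and Onn \cite{CMO} study these representations without classifying them. They induce from block-diagonal subgroups using a bimodule $\C Ge_Ue_V$, built from the idempotents of two opposite unipotent subgroups, and they follow this operation through Clifford theory. When a Heisenberg representation appears, they extend it to its stabiliser by finding a Lagrangian that is stable under a Sylow subgroup. Rationality is not considered in \cite{CMO}, but the method is well suited to it: the bimodule is defined over $\Q$, and the extensions can be normalised in a Galois-invariant way. In this paper we use these two observations to answer the question above.

\subsection{Main results}
Let $\oo$ have uniformiser $\pi$ and residue field $\kk$, of cardinality $q$ and characteristic $p$. Write $\oo_\ell=\oo/\pi^\ell\oo$. Representations of $\GL_n(\oo)$ are smooth, so the irreducible ones factor through the finite groups $\GL_n(\oo_\ell)$.

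\begin{thmABC}[Rank threshold]\label{thm:A}
Suppose that $p$ is odd. The following are equivalent.
\begin{enumerate}
\item Every irreducible representation of $\GL_n(\oo)$ has Schur index $1$.
\item Every self-dual irreducible representation of $\GL_n(\oo)$ is orthogonal.
\item $n\le 3$.
\end{enumerate}
For every $n\ge4$ the group $\GL_n(\oo_6)$ has a symplectic irreducible representation.
\end{thmABC}

Our second theorem limits the failure. We write $\sch_r(\chi)$ for the Schur index over $\Q_r$.

\begin{thmABC}[Local indices]\label{thm:B}
Let $A$ be a finite ring of $p$-power order, for example $\Mat_n(\oo_\ell)$, and let $\chi\in\Irr(A^\times)$. Then $\sch_r(\chi)=1$ for every prime $r\ne p$. Consequently $\sch(\chi)$ divides $p-1$ if $p$ is odd, and divides $2$ if $p=2$.
\end{thmABC}

The bound is attained as soon as one leaves the residue field.

\begin{thmABC}[Realisation]\label{thm:C}
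Let $\ell\ge2$.
\begin{enumerate}
\item If $p$ is odd and $n\ge5(p-1)$, then the Schur indices of the irreducible representations of $\GL_n(\oo_\ell)$ are exactly the divisors of $p-1$. Symplectic irreducible representations exist for all $n\ge10$.
\item If $p=2$ and $n\ge16$, then these Schur indices are exactly $1$ and $2$, and symplectic irreducible representations exist.
\end{enumerate}
\end{thmABC}

\begin{corollary}\label{cor:quaternion}
A simple factor of $\Q[\GL_n(\oo_\ell)]$ with centre $\Q$ is a matrix algebra either over $\Q$ or over the quaternion algebra ramified exactly at $p$ and $\infty$. The second case occurs if $\ell\ge2$ and $n\ge\max(5(p-1),16)$.
\end{corollary}

A symplectic irreducible representation has even multiplicity in every rational representation. Theorem~\ref{thm:A} and Lemma~\ref{lem:GG} therefore show that Zelevinsky's multiplicity one theorem has no analogue for $\GL_n(\oo)$ when $p$ is odd and $n\ge4$.

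\subsection{Related and future work}
The closest earlier result that we know of is due to Gupta, Lohan and Singla \cite{GLS}, who show for odd $p$ that the self-dual irreducible representations of $\GL_2(\oo_\ell)$ are orthogonal. For regular representations, Schur index $1$ follows from the work of Hill \cite{Hill} and Patel and Singla \cite{PS} by a standard descent argument, recalled in \S\ref{subsec:GG}.

Several ingredients have their origins elsewhere. The reduction to subrings in \S\ref{subsec:reduction} is modelled on the Gutkin--Halasi theorem for algebra groups \cite{Halasi,Boyarchenko}, and the elements $(1+xb)(1+bx)^{-1}$ that underlie it come from Vaserstein's description of $K_1$ \cite{Vaserstein}. The extension argument in \S\ref{subsec:extension} adapts \cite[\S5.2]{CMO}. Reading off a sign from the square of a single element is Prasad's method \cite{Prasad}; see also \cite{Mishra}. The matrices in our examples encode pairs of matrices, in the spirit of \cite{Nagornyi}.

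Two questions remain. For $p=2$ we show only that the least rank with a nontrivial Schur index lies between $3$ and $16$. For odd $p$ we do not claim that the numbers $6$, $10$ and $5(p-1)$ above are the best possible.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects the facts that we quote and computes the Schur indices of certain induced characters. Theorem~\ref{thm:B} is proved in \S\ref{sec:rings}. Section~\ref{sec:two} treats $\GL_n(\oo_2)$ and contains the proofs of Theorem~\ref{thm:C} and Corollary~\ref{cor:quaternion}. Theorem~\ref{thm:A} is proved in \S\ref{sec:small}.

\subsection{Notation}
We identify representations with their characters. A bar over a matrix or module denotes reduction modulo $\pi$, and $K^i$ is the $i$-th congruence kernel of the general linear group under discussion. The Schur index over a field $F$ is $\sch_F$, and $\sch_\infty=\sch_\R$. We write ${}^g\vartheta(x)=\vartheta(g^{-1}xg)$ for a conjugate of a character and ${}^\sigma\vartheta$ for a Galois conjugate. The group of $a$-th roots of unity is $\mu_a$. For $u\in\Z_p^\times$, the Galois automorphism $\sigma_u$ raises roots of unity of $p$-power order to the power $u$ and fixes those of order prime to $p$.

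\section{Preliminaries}\label{sec:prelim}

\subsection{Schur indices}
We use the following facts about an irreducible character $\chi$ of a finite group.
\begin{enumerate}
\item[(S1)] The index $\sch_F(\chi)$ divides the multiplicity of $\chi$ in any representation defined over $F(\chi)$ \cite[Chapter 10]{Isaacs}.
\item[(S2)] The index $\sch(\chi)$ is the least common multiple of $\sch_\infty(\chi)$ and the $\sch_r(\chi)$, and these do not depend on the chosen embeddings of $\Q(\chi)$. For odd $r$ the index $\sch_r(\chi)$ divides $r-1$, while $\sch_2(\chi)$ and $\sch_\infty(\chi)$ divide $2$ \cite{Yamada}. One has $\sch_\infty(\chi)=2$ if and only if $\chi$ is symplectic.
\item[(S3)] If an irreducible $r$-Brauer character with values in $\Q_r(\chi)$ occurs exactly once in the reduction of $\chi$, then $\sch_r(\chi)=1$ \cite[Theorem IV.9.3]{Feit}.
\end{enumerate}

\begin{lemma}\label{lem:transfer}
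Let $Y$ be a finite dimensional $\Q G$-$\Q H$-bimodule, let $\vartheta\in\Irr(H)$, and suppose that $\chi=Y\otimes_{\Q H}\vartheta$ is irreducible. Then $\Q(\chi)\subseteq\Q(\vartheta)$, and $\sch_F(\chi)=\sch_F(\vartheta)$ for every field $F\supseteq\Q(\vartheta)$.
\end{lemma}

\begin{proof}
Tensoring with $Y$ commutes with Galois conjugation, which gives the inclusion. This functor and its adjoint $\Hom_G(Y,-)$ preserve the property of being defined over $F$. Hence $\sch_F(\vartheta)\chi$ is defined over $F$. So is $\Hom_G(Y,\sch_F(\chi)\chi)$, which contains $\vartheta$ exactly $\sch_F(\chi)$ times. By (S1), each of the two indices divides the other.
\end{proof}

In odd residue characteristic all our examples have the following shape.

\begin{definition}\label{def:datum}
Let $p$ be odd and let $u\in\Z_p^\times$ have finite order $d$. A \emph{twisted datum of order $d$} in a finite group $G$ consists of a subgroup $S$, a character $\vartheta\in\Irr(S)$ of $p$-power degree, and an element $\tau\in G$ normalising $S$, such that
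\begin{enumerate}
\item $\chi=\Ind_S^G\vartheta$ is irreducible;
\item $\tau^d$ lies in $S$ and acts in $\vartheta$ by a scalar $c\in\mu_{p-1}$;
\item $\Q(\vartheta)=\Q(c,\mu_{p^a})$ for some $a\ge1$, and ${}^\tau\vartheta={}^{\sigma_u}\vartheta$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:datum}
Consider a twisted datum of order $d$.
\begin{enumerate}
\item If $d$ is even, then $\chi$ is orthogonal when $c=1$ and symplectic when $c=-1$.
\item If $d=p-1$, then $\sch_p(\chi)$ is the order of $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\ni c$ be a local field such that $F(\vartheta)/F$ is cyclic of degree $d$ and generated by $\sigma_u$. We claim that $\chi$ has values in $F$, and that the prime-to-$p$ part of $\sch_F(\chi)$ is the order of $c$ modulo norms from $F(\vartheta)$.

Put $H=\langle S,\tau\rangle$. The characters ${}^{\tau^i}\vartheta$ with $0\le i<d$ are the $d$ Galois conjugates of $\vartheta$ over $F$. Thus $[H:S]=d$, and $\vartheta_H=\Ind_S^H\vartheta$ is irreducible with values in $F$. By Lemma~\ref{lem:transfer}, $\sch_F(\chi)$ is the index of the simple factor $\mathcal D$ of $FH$ belonging to $\vartheta_H$. This is a central simple $F$-algebra of degree $d\,\vartheta(1)$.

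The centre of $FS$ maps onto a subfield of $\mathcal D$ isomorphic to $F(\vartheta)$. Conjugation by $\tau$ generates its Galois group over $F$, and $\tau^d=c$ in $\mathcal D$. The subfield and $\tau$ therefore generate a cyclic algebra $\mathcal C$ of degree $d$, whose index is the order of $c$ modulo norms. By the double centraliser theorem $\mathcal D\cong\mathcal C\otimes_F\mathcal C'$, where $\mathcal C'$ has degree $\vartheta(1)$, a power of $p$. This proves the claim.

For (1), replace $\tau$ by $\tau^{d/2}$ and $u$ by $u^{d/2}=-1$, and take $F=\R$.

For (2), let $F$ be the fixed field of $\sigma_u$ in $\Q_p(\mu_{p^a})$. The extension $F(\vartheta)/F$ is totally ramified of degree $p-1$ with residue field $\F_p$, so no element of $\mu_{p-1}$ other than $1$ is a norm. Finally, $[F:\Q_p]$ is a power of $p$ while $\sch_p(\chi)$ is prime to $p$, so $\sch_p(\chi)=\sch_F(\chi)$.
\end{proof}

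\subsection{Characters of congruence kernels}
Fix an additive character $\phi$ of the fraction field of $\oo$ that is trivial on $\oo$ but not on $\pi^{-1}\oo$. Let $\ol\phi$ be the character $x\mapsto\phi(\pi^{-1}x)$ of $\kk$. Let $G=\GL_n(\oo_\ell)$ and $2j\le\ell$. The characters of the abelian group $K^{\ell-j}$ are
\[
\psi_\xi(1+\pi^{\ell-j}y)=\phi(\pi^{-j}\tr(\xi y)),\qquad \xi\in\Mat_n(\oo_j).
\]
We have ${}^g\psi_\xi=\psi_{g\xi g^{-1}}$ and ${}^{\sigma_u}\psi_\xi=\psi_{u\xi}$. The stabiliser $G(\xi)$ of $\psi_\xi$ consists of the elements commuting with $\xi$ modulo $\pi^j$.

Taking $j=1$ attaches to each irreducible representation of $G$, for $\ell\ge2$, a similarity class in $\Mat_n(\kk)$, which we call its \emph{matrix}. The representation is \emph{regular} if the minimal and characteristic polynomials of its matrix coincide.

\subsection{Induction with two idempotents}\label{subsec:functors}
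Let $U,L,V$ be subgroups of a finite group $G$. Suppose that $L$ normalises $U$ and $V$ and that multiplication $U\times L\times V\to G$ is injective. With $e_U$ and $e_V$ the averaging idempotents, set
\[
\pind_{U,V}(\vartheta)=\C Ge_Ue_V\otimes_{\C L}\vartheta .
\]
The bimodule is defined over $\Q$, so Lemma~\ref{lem:transfer} applies to this functor. When $G=\GL_{n_1+n_2}(\oo_\ell)$, the group $L$ is block diagonal, and $U$ and $V$ are block upper and lower unitriangular, we write $\chi_1\circ\chi_2=\pind_{U,V}(\chi_1\boxtimes\chi_2)$. This product commutes with increasing $\ell$ \cite[\S3.3]{CMO} and with twisting by characters of the determinant. We need three further properties.
\begin{enumerate}
\item[(F1)] If $G=ULV$, then $\pind_{U,V}$ preserves irreducibility \cite[Theorem 2.23]{CMO1}.
\item[(F2)] Let $G=\GL_{n_1+n_2}(\oo_\ell)$ and $\xi=\xi_1\oplus\xi_2\in\Mat_{n_1+n_2}(\oo_j)$ with $2j\le\ell$. Put $H(\xi)=H\cap G(\xi)$ for $H\le G$. If $\vartheta\in\Irr(L(\xi))$ lies over $\psi_{\xi_1}\boxtimes\psi_{\xi_2}$, then $\pind_{U(\xi),V(\xi)}\vartheta$ lies over $\psi_\xi$, and
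\[
\pind_{U,V}\Ind_{L(\xi)}^L\vartheta\cong\Ind_{G(\xi)}^G\pind_{U(\xi),V(\xi)}\vartheta
\]
\cite[Theorem 3.6]{CMO1}, \cite[\S2.2]{CMO}.
\item[(F3)] Suppose that $\xi_1$ and $\xi_2$, over $\kk$, have coprime characteristic polynomials. Then $\circ$ is a bijection from pairs of irreducible representations with matrices $\xi_1,\xi_2$ to irreducible representations with matrix $\xi_1\oplus\xi_2$ \cite[Theorem 4.1]{CMO}.
\end{enumerate}

\subsection{Gelfand--Graev modules}\label{subsec:GG}
Let $U_n$ be the upper unitriangular subgroup of $G=\GL_n(\oo_\ell)$. A \emph{degenerate Gelfand--Graev module} is a representation $\Ind_{U_n}^G\psi$ with $\psi(x)=\prod_i\psi_i(x_{i,i+1})$, where the $\psi_i$ are arbitrary additive characters of $\oo_\ell$. Every irreducible representation of $\GL_n(\kk)$ occurs exactly once in some such module \cite[\S12]{Zel}. So does every regular representation of $\GL_n(\oo_\ell)$ \cite{Hill,PS}.

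\begin{lemma}\label{lem:GG}
Degenerate Gelfand--Graev modules are defined over $\Q$. If $\chi_0$ is regular, or is an irreducible representation of $\GL_n(\kk)$, then $\sch(\chi_0\otimes(\omega\circ\det))=1$ for every smooth character $\omega$ of $\oo^\times$.
\end{lemma}

\begin{proof}
Let $p^b$ be the characteristic of $\oo_\ell$. Realise the module on functions $f:G\to\Q(\mu_{p^b})$ with $f(xg)=\psi(x)f(g)$ for $x\in U_n$. For $u\in(\Z/p^b)^\times$ put $t_u=\diag(u^{n-1},\dots,u,1)$. The formula $(u\cdot f)(g)=\sigma_u(f(t_u^{-1}g))$ defines a semilinear action of the Galois group that commutes with $G$. Its fixed points are a rational form. Twisting by $\omega\circ\det$ does not change the restriction of a representation to $U_n$, so the second assertion follows from (S1).
\end{proof}

\subsection{Some linear algebra}\label{subsec:linalg}
Let $p$ be odd and let $d\ge2$ divide $p-1$. Let $\OO$ be the unramified extension of $\oo$ of degree $d$, with Frobenius $\Phi$. We regard $\Phi$ and the elements of $\OO$ as members of $\End_\oo(\OO)\cong\Mat_d(\oo)$.

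Since $q\equiv1\pmod d$, the ring $\OO$ contains a root of unity $\zeta$ of order $d(q-1)$. Put $z=\zeta^d$ and $u=\zeta^{1-q}$. Then $z$ generates the roots of unity of order dividing $q-1$ in $\oo$. The element $u$ has order $d$, so it is the image of an element of order $d$ in $\Z_p^\times$, which we also call $u$. We have
\begin{equation}\label{eq:weight}
\zeta\Phi\zeta^{-1}=u\Phi .
\end{equation}
The $d$ Frobenius conjugates $u^{-i}\zeta$ are distinct modulo $\pi$, so $\ol\zeta$ generates the residue field of $\OO$ over $\kk$. It follows that
\begin{equation}\label{eq:commutant}
\text{an element of $\Mat_d(\kk)$ commuting with $\ol\zeta$ and $\ol\Phi$ is scalar.}
\end{equation}

\section{Unit groups of finite rings}\label{sec:rings}

In this section $A$ is a finite ring of $p$-power order with Jacobson radical $J$. The main result is the following. For a prime $r$ we let characters and Brauer characters take their values in $\ol\Q_r$.

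\begin{proposition}\label{prop:brauer}
Let $r\ne p$. To each pair $(A,\chi)$ with $\chi\in\Irr(A^\times)$ one can attach an irreducible $r$-Brauer character $\br(\chi)$ of $A^\times$ that occurs exactly once in the reduction of $\chi$. The assignment is compatible with ring isomorphisms and with the action of $\Gal(\ol\Q_r/\Q_r)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
An automorphism over $\Q_r$ that fixes $\chi$ also fixes $\br(\chi)$. Hence $\sch_r(\chi)=1$ by (S3), and the global bound follows from (S2).
\end{proof}

The proof of the proposition occupies \S\S\ref{subsec:reduction}--\ref{subsec:brauer}.

\subsection{Reduction to a subring}\label{subsec:reduction}
For an ideal $I\subseteq J$ and a linear character $\lambda$ of $1+I$, define
\[
A_\lambda=\{b\in A\mid \lambda(1+xb)=\lambda(1+bx)\text{ for all }x\in I\}.
\]

\begin{lemma}\label{lem:subring}
The set $A_\lambda$ is a subring containing the centre of $A$, and $A_\lambda^\times$ is the stabiliser of $\lambda$ in $A^\times$.
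\end{lemma}

\begin{proof}
Central elements clearly lie in $A_\lambda$. Let $b,b'\in A_\lambda$ and $x\in I$. Then
\[
\lambda(1+xbb')=\lambda(1+b'xb)=\lambda(1+bb'x),
\]
so $bb'\in A_\lambda$. With $x_1=(1+xb)^{-1}x=x(1+bx)^{-1}\in I$ we have
\begin{equation}\label{eq:additive}
1+x(b+b')=(1+xb)(1+x_1b'),\qquad 1+(b+b')x=(1+b'x_1)(1+bx),
\end{equation}
so $b+b'\in A_\lambda$. As $A$ is finite, $A_\lambda$ is a subring and $A_\lambda^\times=A_\lambda\cap A^\times$. For a unit $b$, replacing $x$ by $xb^{-1}$ turns the defining condition into $\lambda(1+x)=\lambda(1+bxb^{-1})$.
\end{proof}

\begin{definition}
We call $\chi\in\Irr(A^\times)$ \emph{reduced} if there is an ideal $J^2\subseteq I\subseteq J$ such that $1+I$ acts in $\chi$ by a scalar character $\lambda$ with $A_\lambda=A$, and the commutator pairing induced on $(1+J)/(1+I)\cong J/I$ is non-degenerate.
\end{definition}

In that case $1+I$ is the set of elements of $1+J$ that act by scalars, so $I$ and $\lambda$ are determined by $\chi$.

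\begin{lemma}\label{lem:step}
Suppose that $\chi$ is not reduced. Then there is an ideal $I(\chi)\subseteq J$ such that the restriction of $\chi$ to $1+I(\chi)$ is a sum of linear characters $\lambda$ with $A_\lambda\ne A$. The assignment $\chi\mapsto I(\chi)$ is compatible with ring isomorphisms and is unchanged by Galois conjugation.
\end{lemma}

\begin{proof}
Let $j\ge1$ be least such that $1+J^j$ acts through an abelian quotient. The constituents $\lambda$ of the restriction to $1+J^j$ are conjugate. If they satisfy $A_\lambda\ne A$, take $I(\chi)=J^j$. From now on assume that $A_\lambda=A$, so that $1+J^j$ acts by the scalar character $\lambda$.

Suppose that $j\ge2$. Let $x\in J^{j-1}$ and $y\in J$, and put $x'=(1+x)^{-1}x$. Both sides of
\[
(1+y)(1+x)(1+x'y)=(1+yx')(1+x)(1+y)
\]
are equal to $1+y+(1+y)x(1+y)$. So, as operators,
\begin{equation}\label{eq:commutator}
(1+y)(1+x)=\frac{\lambda(1+yx')}{\lambda(1+x'y)}\,(1+x)(1+y).
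\end{equation}
Consider the set of $y\in J$ with $\lambda(1+xy)=\lambda(1+yx)$ for all $x\in J^{j-1}$. It is closed under addition by \eqref{eq:additive}. It contains every product $y_1y_2$ with $y_1,y_2\in J$, because $xy_1$ and $y_2x$ lie in $J^j$ and therefore
\[
\lambda(1+xy_1y_2)=\lambda(1+y_2xy_1)=\lambda(1+y_1y_2x).
\]
Thus it contains $J^2$, and by \eqref{eq:commutator} the actions of $1+J^2$ and $1+J^{j-1}$ commute. If $j\ge3$ this contradicts the choice of $j$. Hence $j\le2$.

In particular $1+J^2$ acts by scalars. Commutators in $1+J$ then define a biadditive pairing $\beta$ on $J/J^2$, by $(1+x)(1+y)=\beta(x,y)(1+y)(1+x)$. The map $x\mapsto x'$ permutes $J$ and is the identity modulo $J^2$. So \eqref{eq:commutator}, applied to $1+J^2$, gives $\beta(x,y)=\lambda(1+xy)\lambda(1+yx)^{-1}$. Since $A_\lambda=A$, it follows that
\begin{equation}\label{eq:balanced}
\beta(xb,y)=\beta(x,by),\qquad \beta(bx,y)=\beta(x,yb)\qquad(b\in A).
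\end{equation}
The radical of $\beta$ is therefore an ideal $I$ with $J^2\subseteq I\subseteq J$, and $1+I$ acts through an abelian quotient. If its constituents $\lambda'$ satisfied $A_{\lambda'}=A$, then $\chi$ would be reduced. So we take $I(\chi)=I$.

No choices were made, and Galois conjugation affects none of the conditions used.
\end{proof}

Lemmas~\ref{lem:subring} and \ref{lem:step}, Clifford theory and induction on $|A|$ give the following.

\begin{corollary}\label{cor:induced}
Every irreducible character of $A^\times$ is induced from a reduced character of $B^\times$, for some subring $B$ containing the centre of $A$. \qed
\end{corollary}

\subsection{Extending the Heisenberg representation}\label{subsec:extension}
Let $\chi$ be reduced, with associated $I$, $\lambda$ and $\beta$. The identities \eqref{eq:balanced} hold, by the same argument. Put $N=1+J$. There is a unique $\theta\in\Irr(N)$ over $\lambda$. It is $A^\times$-invariant, and $\chi|_N$ is a multiple of it.

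Given an ordered decomposition $1=e_1+\dots+e_s$ into orthogonal idempotents, put
\[
U=1+\sum_{a<b}e_aAe_b,\qquad U_0=U\cap N,\qquad L_0=1+\sum_a e_aJe_a .
\]
The group $L_0$ normalises $U$ and meets it trivially.

\begin{lemma}\label{lem:invariants}
The space of $U_0$-fixed vectors in $\theta$ is an irreducible representation of $L_0$.
\end{lemma}

\begin{proof}
For $a\ne b$ and $x\in e_aIe_b$ we have $\lambda(1+x)=\lambda(1+xe_b)=\lambda(1+e_bx)=1$. So $\lambda$ is trivial on $U_0\cap(1+I)$, and extends to a linear character $\lambda_1$ of $(1+I)U_0$ that is trivial on $U_0$. The $U_0$-fixed vectors form the $\lambda_1$-isotypic subspace of $\theta$. This subspace is nonzero because $\theta$ is the only irreducible character over $\lambda$.

By \eqref{eq:balanced}, $\beta$ pairs $e_a(J/I)e_b$ perfectly with $e_b(J/I)e_a$ and trivially with the other summands. The orthogonal complement of the image of $U_0$ is therefore $\bigoplus_{a\le b}e_a(J/I)e_b$. Thus the stabiliser of $\lambda_1$ in $N$ is $(1+I)U_0L_0$. It acts irreducibly on the isotypic subspace by Clifford theory, and $(1+I)U_0$ acts by scalars.
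\end{proof}

\begin{lemma}\label{lem:extends}
The character $\theta$ extends to $A^\times$.
\end{lemma}

\begin{proof}
By \cite[Corollary 11.31]{Isaacs} it suffices to extend $\theta$ to the preimage of each Sylow subgroup of $A^\times/N$. For primes other than $p$ this is possible because the index is coprime to $|N|$ \cite[Corollary 8.16]{Isaacs}.

For the prime $p$, take the $e_a$ to be primitive. Then $P=NU$ is a Sylow $p$-subgroup of $A^\times$. Let $\theta_L$ be the representation of $L_0$ in Lemma~\ref{lem:invariants}, inflated to $L_0U$. The restriction of $\Ind_{L_0U}^P\theta_L$ to $N$ is $\Ind_{L_0U_0}^N\theta_L$, which contains $\theta$ exactly once. As $\theta$ is $P$-invariant, this copy of $\theta$ is stable under $P$.
\end{proof}

Two extensions of $\theta$ differ by a linear character of $(A/J)^\times$, which is a product of general linear groups over finite fields. Such a character has order prime to $p$, except that it may involve the sign characters of factors $\GL_2(\F_2)$. We remove this ambiguity as follows.

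For each simple factor $\Mat_2(\F_2)$ of $A/J$, lift its two diagonal matrix units to orthogonal idempotents $e_1,e_2$, and put $e_3=1-e_1-e_2$. For a given factor, all such triples are conjugate under $A^\times$. The corresponding group $U/U_0$ is a subgroup of order $2$ in that factor $\GL_2(\F_2)$. Since $[U,L_0]\subseteq U_0$, Lemma~\ref{lem:invariants} shows that in any extension of $\theta$ the group $U$ acts on the $U_0$-fixed vectors by a sign. We call the extension \emph{normalised} if this sign is trivial for each such factor.

Normalised extensions exist, as we may twist by sign characters one factor at a time. Any two of them differ by a linear character of order prime to $p$. The property of being normalised is preserved by ring isomorphisms and by Galois conjugation.

\subsection{Proof of Proposition~\ref{prop:brauer}}\label{subsec:brauer}
We write $\chi^\circ$ for the reduction of $\chi$ modulo $r$.

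\emph{Semisimple rings.} Let $A=\Mat_n(\kk')$ with $\kk'$ a finite field, and let $\rho\in\Irr(A^\times)$. The characters $\psi$ of \S\ref{subsec:GG} with a given support $\{i\mid\psi_i\ne1\}$ form a single orbit under the diagonal torus. The conjugacy class of $(U_n,\psi)$ is thus stable under Galois conjugation and under the automorphisms of $A$.

Among the supports for which $\psi$ occurs exactly once in $\rho$, take the first in lexicographic order. As $r\nmid|U_n|$, exactly one composition factor of $\rho^\circ$ contains $\psi$, and it occurs once. Call it $\br(\rho)$. For a product of matrix rings, define $\br$ factor by factor. The required compatibilities hold, and moreover
\begin{equation}\label{eq:twist}
\br(\rho\epsilon)=\br(\rho)\epsilon^\circ\quad\text{for every linear character $\epsilon$ of order prime to $p$,}
\end{equation}
since such an $\epsilon$ is trivial on unipotent elements.

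\emph{Reduced characters.} Choose a normalised extension $\wt\theta$. Then $\chi=\wt\theta\rho$ for a unique $\rho\in\Irr((A/J)^\times)$. Because $r\nmid|N|$, multiplication by $\wt\theta^\circ$ sends distinct irreducible Brauer characters of $(A/J)^\times$ to distinct irreducible Brauer characters of $A^\times$ \cite[Chapter 8]{Navarro}. So $\br(\chi)=\wt\theta^\circ\br(\rho)$ is irreducible and occurs once in $\chi^\circ$. By \eqref{eq:twist} it does not depend on $\wt\theta$. The compatibilities follow from those of normalised extensions.

\emph{The general case.} We use induction on $|A|$. Suppose that $\chi$ is not reduced. Choose a constituent $\lambda$ of its restriction to $1+I(\chi)$, and let $\chi_\lambda\in\Irr(A_\lambda^\times)$ be the Clifford correspondent. Put
\[
\br(\chi)=\Ind_{A_\lambda^\times}^{A^\times}\br(\chi_\lambda).
\]
By the Clifford correspondence for Brauer characters over $\lambda$ \cite[Chapter 8]{Navarro}, this is irreducible and occurs once in $\chi^\circ$. Any other choice of $\lambda$ is conjugate to the first, and conjugation gives an isomorphism between the corresponding subrings. Hence $\br(\chi)$ is independent of $\lambda$. The compatibilities follow from Lemma~\ref{lem:step} and the inductive hypothesis. \qed

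\subsection{Split basic algebras}
The following case, which includes the Iwahori subgroups of $\GL_n(\oo_\ell)$, is needed in rank three.

\begin{proposition}\label{prop:basic}
Let $p$ be odd, and let $A$ be a finite $\oo_\ell$-algebra with $A/J\cong\kk^s$ as algebras. Then $\sch(\chi)=1$ for all $\chi\in\Irr(A^\times)$.
\end{proposition}

\begin{proof}
Write $\chi=\Ind_{B^\times}^{A^\times}\chi'$ as in Corollary~\ref{cor:induced}. The image of $B$ in $\kk^s$ is a $\kk$-subalgebra, so it is defined by equalities between coordinates. This image is the semisimple quotient of $B$. As it is commutative, Lemma~\ref{lem:extends} shows that $\chi'(1)$ is a power of $p$.

The image of $B^\times$ in $(\kk^\times)^s$ has a complement: set one coordinate equal to $1$ in each class of equal coordinates. Lift this complement isomorphically to a subgroup $T\le A^\times$, using the Schur--Zassenhaus theorem. Then $T$ meets every conjugate of $B^\times$ trivially, so $\chi|_T$ is a multiple of the regular representation. The multiplicity of $\chi$ in $\Ind_T^{A^\times}1$ is therefore $\chi(1)/|T|$, a power of $p$. By (S1) and Theorem~\ref{thm:B}, $\sch(\chi)$ divides both a power of $p$ and $p-1$.
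\end{proof}

\section{Length two and the proof of Theorem~\ref{thm:C}}\label{sec:two}

The upper bounds in Theorem~\ref{thm:C} come from Theorem~\ref{thm:B}. By inflation it is enough to construct examples for $G=\GL_n(\oo_2)$.

\subsection{Representations attached to a pair of matrices}\label{subsec:pair}
Let $V$ and $V'$ be free $\oo_2$-modules of ranks $d\ge1$ and $d'\ge0$. Put $W=V\oplus V'$, with inclusion $\iota:V\to W$ and projection $\pr:W\to V$. Fix $e\ge3$ and let
\[
M=V[t]/(t^e)\oplus W,\qquad n=(e+1)d+d',\qquad G=\GL(M).
\]
Let $\xi$ act as multiplication by $t$ on the first summand and as zero on $W$. Its centraliser $\wt E$ in $\End(M)$ consists of the matrices
\[
\begin{pmatrix} a_0+a_1t+\dots+a_{e-1}t^{e-1} & t^{e-1}b\\ b' & h\end{pmatrix},
\]
with $a_i\in\End(V)$, $b\in\Hom(W,V)$, $b'\in\Hom(V,W)$ and $h\in\End(W)$. Here $b'$ is applied to the constant term. The centraliser $E$ of $\ol\xi$ has the same description over $\kk$. So $\wt E$ maps onto $E$, and $G(\ol\xi)=\wt E^\times K^1$.

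If $y\in E$, then $\ol\xi y$ is nilpotent. Hence $\psi_{\ol\xi}$ is trivial on $\wt E^\times\cap K^1$, and extends to a linear character $\wt\psi$ of $G(\ol\xi)$ that is trivial on $\wt E^\times$ (compare \cite{Singla} and \cite[\S7.1]{CMO}).

The radical $J$ of $E$ is given by $a_0=0$ and $h=0$, and $E^\times=(\GL(\ol V)\times\GL(\ol W))\ltimes(1+J)$. Because $e\ge3$, the entries $a_1$, $b$ and $b'$ vanish on $J^2$. Given $X\in\GL(\ol V)$ and $Y\in\End(\ol V)$, we can therefore define a linear character of $1+J$ by
\[
\nu=\ol\phi\big(\tr(Ya_1)+\tr(b\,\iota X)+\tr(\pr\, b')\big).
\]
Let $\cB$ be the common centraliser of $X$ and $Y$ in $\End(\ol V)$. An element $(a_0,h)$ of $\GL(\ol V)\times\GL(\ol W)$ fixes $\nu$ if and only if
\[
a_0Y=Ya_0,\qquad h\,\iota X=\iota Xa_0,\qquad \pr\, h=a_0\,\pr .
\]
Since $X$ is invertible, this says that $a_0\in\cB^\times$ and $h=a_0\oplus h'$ with $h'\in\GL(\ol{V'})$. The stabiliser of $\nu$ in $E^\times$ is thus $(\cB^\times\times\GL(\ol{V'}))\ltimes(1+J)$, and we extend $\nu$ to it trivially on $\cB^\times\times\GL(\ol{V'})$.

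Let $S\le G$ be the preimage of this stabiliser. It has the linear character $\theta=\wt\psi\nu$, of order $p$, and it maps onto $\cB^\times$. Applying Clifford theory first to $1+J\lhd E^\times$ and then to $K^1\lhd G$, we find that
\begin{equation}\label{eq:chirho}
\chi_\rho=\Ind_S^G(\theta\rho)\quad\text{is irreducible for every }\rho\in\Irr(\cB^\times).
\end{equation}

\subsection{Odd residue characteristic}
We use the notation of \S\ref{subsec:linalg} and take
\[
e=4,\qquad V=\OO/\pi^2\OO,\qquad Y=\ol\zeta\,\ol\Phi^2,\qquad X=Y^2\ol\Phi .
\]
Varying $d'$ gives every $n\ge5d$. The group generated by $X$ and $Y$ contains $\ol\Phi$ and $\ol\zeta$, so $\cB=\kk$ by \eqref{eq:commutant}. By \eqref{eq:weight}, conjugation by $\zeta$ multiplies $Y$ by $u^2$ and $X$ by $u^5$.

Let $\tau\in G$ act by $u^i\zeta$ on $t^iV$, by $u^{-1}\zeta$ on $V\subseteq W$, and trivially on $V'$. Then $\tau\xi\tau^{-1}=u\xi$. So $\tau$ normalises $\wt E^\times$, and ${}^\tau\wt\psi={}^{\sigma_u}\wt\psi$. The map $g\mapsto\tau^{-1}g\tau$ fixes $\cB^\times\times\GL(\ol{V'})$ pointwise, and on $1+J$ it has the effect
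\[
a_1\mapsto u^{-1}\zeta^{-1}a_1\zeta,\qquad
b\iota\mapsto u^{-4}\zeta^{-1}(b\iota)\zeta,\qquad
\pr\,b'\mapsto u\,\zeta^{-1}(\pr\,b')\zeta .
\]
Each of the three traces defining $\nu$ is therefore multiplied by $u$. Thus $\tau$ normalises $S$, and ${}^\tau\theta={}^{\sigma_u}\theta$. Finally, $\tau^d$ lies in $\wt E^\times$ and reduces to $(\ol z,1)\in\cB^\times\times\GL(\ol{V'})$, so $\theta(\tau^d)=1$.

Let $\omega$ be a character of $\kk^\times$ whose order $s$ divides $p-1$. We have shown that $(S,\theta\omega,\tau)$ is a twisted datum of order $d$. Its scalar $c=\omega(\ol z)$ has order $s$.

Taking $d=s=2$, Proposition~\ref{prop:datum}(1) gives a symplectic irreducible representation for every $n\ge10$.

Now take $d=p-1$ and any $s$. Then $\sch_p(\chi_\omega)=s$ by Proposition~\ref{prop:datum}(2), and the indices at the other finite primes are $1$ by Theorem~\ref{thm:B}. If $s\le2$, then $\sch_\infty(\chi_\omega)=s$ by Proposition~\ref{prop:datum}(1). If $s>2$, then the central element $z$ acts by the non-real scalar $c$, so $\sch_\infty(\chi_\omega)=1$. In all cases $\sch(\chi_\omega)=s$. This proves part (1) of Theorem~\ref{thm:C}.

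\subsection{Even residue characteristic}
Let $\kk_2/\kk$ be the quadratic extension, with norm $\mathrm N$, and choose $\alpha\in\kk_2$ of trace $1$. Consider the four dimensional local $\kk$-algebra $R=\kk\oplus\kk_2\oplus\kk\varepsilon$ with radical $J_R=\kk_2\oplus\kk\varepsilon$ and multiplication
\[
w\cdot w'=\tr_{\kk_2/\kk}(\alpha\, w\,w'^{\,q})\,\varepsilon\quad(w,w'\in\kk_2),\qquad \varepsilon J_R=J_R\varepsilon=0.
\]
In $1+J_R$ we have $(1+w+x\varepsilon)^2=1+\mathrm N(w)\varepsilon$, and commutators are given by the non-degenerate form $\tr_{\kk_2/\kk}(w\,w'^{\,q})$. So there is a unique irreducible character $\rho$ of $1+J_R$ on which the centre $1+\kk\varepsilon$ acts by $\ol\phi$. It has degree $q$ and vanishes off the centre, so it is rational valued. Its Frobenius--Schur indicator is
\[
\frac1{q^3}\sum_{w\in\kk_2}\sum_{x\in\kk}q\,\ol\phi(\mathrm N(w))=\frac{1-(q+1)}{q}=-1 .
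\]
We extend $\rho$ trivially to $R^\times=\kk^\times\times(1+J_R)$.

Apply \S\ref{subsec:pair} with $e=3$, $d=4$ and $\ol V=R$. Varying $d'$ gives every $n\ge16$. Let $X$ and $Y$ be right multiplication by $1+w_1$ and by $w_2$, where $w_1,w_2$ is a basis of the summand $\kk_2$. These two elements generate $R$, so $\cB$ is $R$ acting by left multiplication.

The character $\theta$ takes the values $\pm1$, so the functor in \eqref{eq:chirho} is given by a rational bimodule. By Lemma~\ref{lem:transfer}, $\chi_\rho$ is rational valued and symplectic. This completes the proof of Theorem~\ref{thm:C}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:quaternion}]
By Theorem~\ref{thm:B} the simple factor is split away from $p$ and $\infty$. Its local invariants sum to zero, which gives the first assertion. For the second we need a rational valued symplectic character. For $p=2$ we have just constructed one. For odd $p$ take $\chi_\omega$ with $d=p-1$ and $s=2$. Its values lie in $\Q(\mu_p)$ and are fixed by $\sigma_u$, which generates the Galois group.
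\end{proof}

\section{Small rank and the proof of Theorem~\ref{thm:A}}\label{sec:small}

In Theorem~\ref{thm:A}, (1) implies (2) by (S2). It remains to prove that (3) implies (1), and to construct the symplectic representations.

\subsection{Rank at most three}

\begin{proposition}
Suppose that $n\le2$, or that $n=3$ and $p$ is odd. Then every irreducible representation $\chi$ of $\GL_n(\oo)$ has Schur index $1$.
\end{proposition}

\begin{proof}
Write $\chi=\chi_0\otimes(\omega\circ\det)$ with $\chi_0\in\Irr(\GL_n(\oo_\ell))$ and $\ell$ as small as possible. If $\ell=1$ or $\chi_0$ is regular, then Lemma~\ref{lem:GG} applies. Otherwise the matrix $\xi$ of $\chi_0$ is not regular. It is not scalar either, since a scalar matrix can be removed by a twist. Thus $n=3$, which settles the case $n\le2$. Up to similarity, either $\xi=\diag(a,a,b)$ with $a\ne b$, or $\xi=a+E_{13}$, where $E_{13}$ is a matrix unit.

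\emph{The case $\xi=\diag(a,a,b)$.} By (F3), $\chi_0=\chi_1\circ\chi_2$ for unique irreducible representations of $\GL_2(\oo_\ell)$ and $\GL_1(\oo_\ell)$ with scalar matrices $a$ and $b$. So $\chi=\pind_{U,V}\vartheta$, where $\vartheta=(\chi_1\boxtimes\chi_2)\otimes(\omega\circ\det)$. By the case $n\le2$ we have $\sch(\vartheta)=1$. In view of Lemma~\ref{lem:transfer}, it suffices to show that a Galois automorphism $\sigma$ fixing $\chi$ also fixes $\vartheta$.

Put $\omega'=({}^\sigma\omega/\omega)\circ\det$. Then $\chi_0={}^\sigma\chi_0\otimes\omega'$, so $\omega'$ is trivial on $K^\ell$, and
\[
\chi_0=({}^\sigma\chi_1\otimes\omega')\circ({}^\sigma\chi_2\otimes\omega').
\]
The two factors have scalar matrices $a'\ne b'$. Since $\diag(a',a',b')$ is similar to $\xi$, we get $a'=a$ and $b'=b$. Uniqueness now gives ${}^\sigma\chi_i\otimes\omega'=\chi_i$, that is, ${}^\sigma\vartheta=\vartheta$.

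\emph{The case $\xi=a+E_{13}$.} Let $\nu$ be the restriction of $\psi_\xi$ to the normal subgroup $K^{\ell-1}\cap\SL_3(\oo)$. It occurs in $\chi$, and it records exactly the class of $\xi$ modulo scalars. If $g$ fixes $\nu$, then $\ol gE_{13}\ol g^{-1}-E_{13}$ is scalar, and this scalar is zero by comparing eigenvalues. So $\ol g$ preserves the image and kernel of $E_{13}$, and $g$ lies in the standard Iwahori subgroup $\mathcal I$.

By Clifford theory, $\chi|_{\mathcal I}$ has a unique irreducible constituent $\vartheta$ over $\nu$, and $\chi$ is induced from $\vartheta$. Every Galois conjugate of $\nu$ is conjugate to $\nu$ by a diagonal matrix, which lies in $\mathcal I$. Hence a Galois automorphism that fixes $\chi$ also fixes $\vartheta$. Proposition~\ref{prop:basic} and Lemma~\ref{lem:transfer} give $\sch(\chi)=\sch(\vartheta)=1$.
\end{proof}

\subsection{Rank four}
Let $p$ be odd and use \S\ref{subsec:linalg} with $d=2$, so that $u=-1$ and $\zeta^2=z$. Identify $\oo^4$ with $\OO\oplus\OO$, let $G=\GL_4(\oo_6)$, and put
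\[
\xi=\begin{pmatrix}0&\pi^2\zeta\\ 1&\pi\Phi\end{pmatrix}\in\Mat_4(\oo_3),\qquad
\tau=\begin{pmatrix}\zeta&0\\0&-\zeta\end{pmatrix}\in G .
\]
Then $\tau^2=z$, and $\tau\xi\tau^{-1}=-\xi$ by \eqref{eq:weight}. We consider the character $\psi_\xi$ of $K^3$.

\begin{lemma}
We have $G(\xi)=\langle z\rangle\times P$, where $P$ is a $p$-group normalised by $\tau$. There is a character $\theta\in\Irr(P)$ over $\psi_\xi$ such that ${}^\tau\theta$ is the complex conjugate of $\theta$.
\end{lemma}

\begin{proof}
For $g=\left(\begin{smallmatrix}a&b\\b'&h\end{smallmatrix}\right)$ the condition $g\xi=\xi g$ reads
\[
\begin{pmatrix}b&\pi^2a\zeta+\pi b\Phi\\ h&\pi^2b'\zeta+\pi h\Phi\end{pmatrix}\equiv
\begin{pmatrix}\pi^2\zeta b'&\pi^2\zeta h\\ a+\pi\Phi b'&b+\pi\Phi h\end{pmatrix}\pmod{\pi^3}.
\]
The first column gives $b\equiv0\pmod{\pi^2}$ and $\ol h=\ol a$. The second column then shows that $\ol a$ commutes with $\ol\zeta$ and with $\ol\Phi$. By \eqref{eq:commutant}, $\ol g$ is a scalar multiple of a block lower unitriangular matrix. Hence $G(\xi)=\langle z\rangle\times P$, where $P$ is the $p$-group defined by $\ol a=1$. The element $\tau$ normalises $G(\xi)=G(-\xi)$, and so it normalises $P$.

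Let $\Omega$ be the set of irreducible characters of $P$ over $\psi_\xi$. Sending $\theta$ to the complex conjugate of ${}^\tau\theta$ is a degree-preserving involution of $\Omega$. Since $\sum_{\theta\in\Omega}\theta(1)^2=[P:K^3]$ is odd, this involution has a fixed point.
\end{proof}

Let $\omega$ be the character of $\langle z\rangle$ with $\omega(z)=-1$, and put $\vartheta=\omega\boxtimes\theta$. By Clifford theory, $\chi=\Ind_{G(\xi)}^G\vartheta$ is irreducible. As $\theta$ is a nontrivial irreducible character of a $p$-group, $\Q(\theta)$ contains $\mu_p$ and lies in a cyclotomic field of $p$-power conductor. Since $p$ is odd, it equals $\Q(\mu_{p^a})$ for some $a\ge1$.

Thus $(G(\xi),\vartheta,\tau)$ is a twisted datum of order $2$ with $c=-1$. By Proposition~\ref{prop:datum}, $\chi$ is symplectic.

\subsection{Higher rank}
Let $n>4$, and let $\mathbf 1$ be the trivial representation of $\GL_{n-4}(\oo_6)$. We claim that $\chi\circ\mathbf 1$ is irreducible.

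Put $\eta=\xi\oplus0$, and let $\mathcal E$ be the ring of matrices in $\Mat_n(\oo_6)$ that commute with $\eta$ modulo $\pi^3$. It contains the two block idempotents for the partition $n=4+(n-4)$, and $\mathcal E^\times$ is the stabiliser of $\psi_\eta$.

Let $g\in\mathcal E^\times$ have blocks $g_{ij}$, and let $g'_{ij}$ be the blocks of its inverse. Then $\ol{g_{21}}\,\ol\xi=0$ and $\ol\xi\,\ol{g'_{12}}=0$. The kernel of $\ol\xi$ is equal to its image, so $\ol{g_{21}}\,\ol{g'_{12}}=0$. From $g_{21}g'_{12}+g_{22}g'_{22}=1$ we conclude that $g_{22}$ is invertible. Therefore
\[
g=\begin{pmatrix}1&g_{12}g_{22}^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}g_{11}-g_{12}g_{22}^{-1}g_{21}&0\\0&g_{22}\end{pmatrix}
\begin{pmatrix}1&0\\g_{22}^{-1}g_{21}&1\end{pmatrix},
\]
with all three factors in $\mathcal E$. That is, $\mathcal E^\times=U(\eta)L(\eta)V(\eta)$.

By (F1), the representation $\pind_{U(\eta),V(\eta)}(\vartheta\boxtimes\mathbf 1)$ is irreducible. By (F2), it lies over $\psi_\eta$ and induces to $\chi\circ\mathbf 1$. The claim follows by Clifford theory.

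Lemma~\ref{lem:transfer}, with $F=\R$, now shows that $\chi\circ\mathbf 1$ is symplectic. This completes the proof of Theorem~\ref{thm:A}. \qed

\end{document}
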